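\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\p}{\partial}
\newcommand{\bt}{{\bf t}}
\DeclareMathOperator{\tr}{tr}

\title{The Cauchy problem for the KP hierarchy:\\ explicit solution and its growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Cauchy problem for the $\hbar$-dependent KP hierarchy in closed form. Each Taylor coefficient of the $F$-function is written, in terms of the ordinary Cauchy data, as a finite sum over planar binary forests with explicit weights. We also determine the factorial growth of the coefficients. For analytic data of geometric growth, all terms of the $\hbar$-expansion converge in a common domain and the term of order $j$ is bounded by $j!^2$. At fixed $\hbar\neq0$ the solution has Gevrey order $2k-1$ in the time $t_k$. Both exponents are optimal.
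\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $F=\hbar^2\log\tau$, where $\tau$ is a tau-function of the Kadomtsev--Petviashvili (KP) hierarchy, and let subscripts denote derivatives with respect to the times $t_1,t_2,\ldots$. The first equation of the hierarchy is
\begin{equation}\label{kp}
F_{22}=\frac43\,\p F_3-2(\p F_1)^2-\frac{\hbar^2}{3}\,\p^3F_1 ,
\end{equation}
where $\p=\p_x$ and the flow $t_1$ acts by translations of $x$. It is known from the work of Dubrovin and Natanzon \cite{DN,N} that every derivative of order $\ell\geq2$ has a similar expression:
\begin{equation}\label{unfolded}
F_{k_1\ldots k_\ell}=\sum_{n\geq1}\sum_{s_i,r_i\geq1}
\hbar^{\sum_i(r_i-1)+2-\ell}\,
R^n_{k_1\ldots k_\ell}\begin{pmatrix}s_1&\ldots&s_n\\ r_1&\ldots&r_n\end{pmatrix}
\p^{r_1}F_{s_1}\cdots\p^{r_n}F_{s_n},
\end{equation}
with universal rational numbers $R$. A solution is therefore determined by its {\it Cauchy data} $f_0(x)=F|_{\bt=0}$, $f_s(x)=F_s|_{\bt=0}$. To solve the Cauchy problem is to find the numbers $R$.

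Natanzon and Zabrodin \cite{NZ} pointed out that these numbers had no explicit description. They replaced the Cauchy data by {\it Cauchy-like data}, defined through $\hbar$-deformed derivatives. Their main result \cite[Theorem 4.3]{NZ} states that arbitrary Cauchy-like data determine a unique formal solution, and gives a recurrence for its coefficients in a deformed basis of polynomials. The ordinary data are reached by a second induction \cite[Corollary 4.4]{NZ}. Convergence is not considered there.

Andreev, Popolitov, Sleptsov and Zhabin \cite{APSZ} found closed formulas and generating functions for the constants from which the recurrence of \cite{NZ} starts. Buryak, Rossi and Zvonkine \cite{BRZ} related the KP flows, up to a change of variables, to integrals over spaces of residueless differentials; see \cite{BR} for explicit formulas at $\hbar=0$. Bonzom \cite{Bon} recently applied equations (\ref{unfolded}) to the enumeration of maps, and computes them by an iterative algorithm. A recursive construction of the $\hbar$-expansion from data of a different kind is due to Takasaki and Takebe \cite{TT2}. To our knowledge, neither a closed formula for all the numbers $R$ nor a sharp estimate of the general solution has been obtained.

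We give both. Theorem \ref{main} and Corollary \ref{corR} express the solution and the numbers $R$ as sums over planar binary forests. The weights are made of binomial coefficients and Bernoulli numbers, and no recurrence remains to be solved. Theorem \ref{upper} shows that for analytic data of geometric growth
\begin{equation}\label{introbound}
\Bigl|[\hbar^j]\,F_{k_1\ldots k_\ell}\bigl|_{\bt=0}\Bigr|\leq C^{k_1+\ldots+k_\ell}\,j!\,(j+\ell)!\,,
\end{equation}
where $[\hbar^j]$ extracts the coefficient of $\hbar^j$. It follows that all terms of the $\hbar$-expansion are holomorphic in one and the same domain of infinitely many times. For Cauchy-like data the bound holds without the factor $j!$, so the series of \cite{NZ} also converges order by order in $\hbar$. Theorem \ref{lower} shows that both bounds are attained, up to the value of $C$.

We say that a series has Gevrey order $\alpha$ in $t$ if its $\ell$-th derivative at $t=0$ is $O(C^\ell\ell!^\alpha)$. For analytic data the order is $3$ for the KdV equation \cite{Lys}, and $k$ for a finite evolutionary system of order $k$ \cite{Gar}. These results do not cover the $t_k$-flow in (\ref{unfolded}), which is an infinite system of unbounded order. We find that its optimal Gevrey order is $2k-1$.

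Several of our tools are known. These are the affine coordinates on the Sato Grassmannian, the matrix Riccati form of the KP flows \cite{Tak,DMH}, and the cyclic expansion of $\log\tau$, which is a version of Zhou's formula \cite{Zhou}. The estimates use the operators introduced in \cite[Section 4.4]{NZ}. The new steps are the explicit recovery of the affine coordinates from the Cauchy data, and bounds for those operators that are uniform over all the flows.

\subsection{Preliminaries}

\paragraph{Young diagrams and Bernoulli numbers.}
For a Young diagram $\lambda=[\lambda_1,\ldots,\lambda_\ell]$ with $m_k$ rows of length $k$ we put
$$
N=|\lambda|=\sum_a\lambda_a,\qquad \rho(\lambda)=\prod_a\lambda_a\leq2^N,\qquad \sigma(\lambda)=\prod_km_k!\,.
$$
The letters $N$ and $\ell$ refer to the diagram under consideration. For $I\subset\{1,\ldots,\ell\}$ we write $\lambda_I=\sum_{a\in I}\lambda_a$. We set $\binom nk=0$ unless $0\leq k\leq n$. The Bernoulli numbers are defined by $y/(e^y-1)=\sum_nB_ny^n/n!$, and $B_n=0$ for $n<0$. For $n\geq0$ they have the representation \cite[\S24.7]{DLMF}
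\begin{equation}\label{sech}
B_n=\frac\pi2\int_{-\infty}^{\infty}\Bigl({\rm i}y-\frac12\Bigr)^n\frac{dy}{\cosh^2\pi y}\,.
\end{equation}

\paragraph{The $\hbar$-KP hierarchy.}
Let $\mathcal K$ be the algebra of complex smooth functions, holomorphic functions or formal series in $x$, and let $\hbar\in\mathbb C$. With $\p_k=\p/\p t_k$, put
$$
D(z)=\sum_{k\geq1}\frac{z^{-k}}k\,\p_k,\qquad
\Delta(z)=\frac{e^{\hbar D(z)}-1}{\hbar}=\sum_{k\geq1}z^{-k}\Delta_k ,
$$
where $\Delta(z)=D(z)$ at $\hbar=0$. A {\it formal solution} of the $\hbar$-KP hierarchy \cite{TT,NZ} is a series
$$
F(x;\bt)=\sum_\lambda F_\lambda(x)\,\frac{t_{\lambda_1}\cdots t_{\lambda_\ell}}{\sigma(\lambda)},\qquad
F_\lambda=\p_{\lambda_1}\cdots\p_{\lambda_\ell}F\bigl|_{\bt=0}\in\mathcal K,
$$
that satisfies the differential Fay identity
\begin{equation}\label{fay}
e^{\Delta(z_1)\Delta(z_2)F}=1-\frac{\Delta(z_1)\p F-\Delta(z_2)\p F}{z_1-z_2}\,.
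\end{equation}
Its Cauchy data are $f_0=F_\emptyset$ and $f_s=F_{(s)}$. Its Cauchy-like data are $f_0$ and $\tilde f_s=s\Delta_sF|_{\bt=0}$.

\paragraph{Affine coordinates.}
Define the matrix $G(\bt)$ by
\begin{equation}\label{G}
\sum_{i,j\geq0}G_{ji}(\bt)\,p^iq^j=\frac{\exp\bigl(\sum_kt_k(p^k-q^k)\bigr)-1}{p-q}\,.
\end{equation}
Thus $(-1)^jG_{ji}$ is the Schur polynomial of the hook $(i|j)$. For any matrix $A=(A_{ij})_{i,j\geq0}$ put
\begin{equation}\label{tauA}
\tau_A(\bt)=\det\bigl(1+AG(\bt)\bigr),\qquad
\log\tau_A=\sum_{d\geq1}\frac{(-1)^{d-1}}d\tr(AG)^d .
\end{equation}
These series are well defined: if $t_k$ has weight $k$, then $G_{ji}$ has weight $i+j+1$, so $G$ is a finite matrix up to any given weight. By the Cauchy--Binet and Giambelli formulas, the coefficient in $\tau_A$ of the Schur polynomial of $(i_1\ldots i_d|j_1\ldots j_d)$ is $(-1)^{j_1+\ldots+j_d}\det(A_{i_aj_b})$. We use Sato's theorem that this series is a KP tau-function for every $A$ (see \cite{Sato,EH} and \cite[Section 3]{Zhou}). In particular, $\log\tau_A$ satisfies (\ref{fay}) with $\hbar=1$ and with $\p_1$ in place of $\p$.

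\section{The Cauchy problem for the tau-function}

In this section $\hbar=1$. We use only that $\p$ is a derivation of a commutative $\mathbb Q$-algebra containing $f_1,f_2,\ldots$.

\subsection{Riccati equations for the affine coordinates}

\begin{proposition}\label{riccati}
There is a unique matrix $A$ such that
\begin{equation}\label{ric}
A_{i+1,j}-A_{i,j+1}=\p A_{ij}+A_{i0}A_{0j},\qquad \sum_{i+j=s-1}A_{ij}=f_s
\end{equation}
for all $i,j\geq0$ and $s\geq1$. For this matrix, $\log\tau_A$ satisfies (\ref{fay}) with $\hbar=1$, and $\p_s\log\tau_A|_{\bt=0}=f_s$.
\end{proposition}

\begin{proof}
The first equation gives the differences of neighbouring entries on an antidiagonal in terms of the preceding antidiagonals. The second gives the sum of these entries. Hence $A$ exists and is unique. By (\ref{G}), $\p_s\log\tau_A|_{\bt=0}=\sum_{i+j=s-1}A_{ij}$. In Appendix A we check that
\begin{equation}\label{xt}
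(\p_1-\p)\log\tau_A=A_{00}.
\end{equation}
The right hand side does not depend on $\bt$ and is annihilated by $\Delta(z)$. So we may replace $\p_1$ by $\p$ in the Fay identity for $\tau_A$.
\end{proof}

\subsection{Solution as a sum over trees}

For $i,j,k,l\geq0$ and $s\geq1$ define the rational numbers
\begin{align}
\beta_{ij}^s&=\frac1s\sum_{e=0}^i\binom ie\binom{j+e}{s-1}B_{j+e+1-s},\label{beta}\\
\gamma_{ij}^{kl}&=\binom{i-1-k}{l-j}-\sum_{s=k+l+2}^{i+j+1}\binom{s-1-k}{l}\beta_{ij}^s.\label{gamma}
\end{align}

\begin{lemma}\label{division}
The following identity holds in $\mathbb Q[p,q,a]$:
\begin{equation}\label{div}
p^iq^j=\sum_{s=1}^{i+j+1}\beta_{ij}^s\,a^{i+j+1-s}\,\frac{p^s-q^s}{p-q}
+(p-q-a)\!\!\sum_{k+l\leq i+j-1}\!\!\gamma_{ij}^{kl}\,a^{i+j-1-k-l}p^kq^l .
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we may put $a=1$. Bernoulli's formula for sums of powers shows that $g(y)=\sum_s\beta^s_{ij}y^s$ satisfies $g(y+1)-g(y)=(y+1)^iy^j$. Hence the polynomial
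$$
p^iq^j-\frac{g(p)-g(q)}{p-q}
$$
vanishes at $p=q+1$. It is divisible by $p-q-1$, and the quotient has degree at most $i+j-1$. To find the quotient, divide each monomial with remainder, as a polynomial in $p$. The quotient of $p^nq^e$ is $\sum_{k<n}p^k(q+1)^{n-1-k}q^e$, in which $p^kq^l$ has coefficient $\binom{n-1-k}{l-e}$. For $(p^s-q^s)/(p-q)$ this coefficient is therefore $\sum_{e\geq0}\binom{s-2-k-e}{l-e}$. The sum equals $\binom{s-1-k}l$ if $s\geq k+l+2$, and is zero otherwise. This gives (\ref{gamma}).
\end{proof}

We use rooted planar binary trees. Each vertex $\nu$ is either a leaf or an inner vertex with a left child $\nu'$ and a right child $\nu''$. The tree with one vertex is allowed.

\begin{definition}
A labelled tree $T$ is a planar binary tree with a pair of integers $i_\nu,j_\nu\geq0$ at each vertex and an additional integer $s_\nu\geq1$ at each leaf. We require that $j_\nu=0$ for left children, that $i_\nu=0$ for right children, and that all the numbers
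$$
e_\nu=\begin{cases}i_\nu+j_\nu+1-s_\nu&\text{if $\nu$ is a leaf},\\
i_\nu+j_\nu-1-i_{\nu'}-j_{\nu''}&\text{if $\nu$ is inner}\end{cases}
$$
are non-negative. The pair at the root is called the type of $T$.
\end{definition}

There are finitely many trees of each type, since $i_\nu+j_\nu$ strictly decreases from a vertex to its children. Let $n(T)$ be the number of leaves, and put
\begin{equation}\label{W}
e(T)=\sum_\nu e_\nu,\qquad
W(T)=\prod_{\nu\ {\rm leaf}}\beta_{i_\nu j_\nu}^{s_\nu}\prod_{\nu\ {\rm inner}}\gamma_{i_\nu j_\nu}^{\,i_{\nu'}j_{\nu''}} .
\end{equation}
Attach a variable $x_\nu$ and the operator $a_\nu=\p/\p x_\nu$ to each leaf. For inner vertices put $a_\nu=a_{\nu'}+a_{\nu''}$. The differential polynomial of the tree is
\begin{equation}\label{fT}
f_T=\prod_\nu a_\nu^{e_\nu}\prod_{\nu\ {\rm leaf}}f_{s_\nu}(x_\nu)\Bigr|_{x_\nu=x}.
\end{equation}
In other words, one multiplies at the inner vertices and applies $\p^{e_\nu}$ at every vertex.

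\begin{theorem}\label{trees}
The solution of (\ref{ric}) is
\begin{equation}\label{Atree}
A_{ij}=\sum_{T\ \text{\rm of type}\ (i,j)}W(T)\,f_T .
\end{equation}
\end{theorem}

\begin{proof}
Consider the linear map on $\mathbb Q[p,q,a]$ that sends $a^rp^iq^j$ to $\p^rA_{ij}$. By (\ref{ric}), it sends $a^r(p^s-q^s)/(p-q)$ to $\p^rf_s$ and $(p-q-a)a^rp^kq^l$ to $\p^r(A_{k0}A_{0l})$. Applying it to (\ref{div}), we get
$$
A_{ij}=\sum_{s=1}^{i+j+1}\beta_{ij}^s\,\p^{i+j+1-s}f_s+\sum_{k+l\leq i+j-1}\gamma_{ij}^{kl}\,\p^{i+j-1-k-l}(A_{k0}A_{0l}).
$$
The first sum is the contribution of the trees with one vertex. By induction on $i+j$, the term $(k,l)$ of the second sum is the contribution of the trees whose two branches have types $(k,0)$ and $(0,l)$.
\end{proof}

The first few entries are
\begin{gather*}
A_{00}=f_1,\qquad A_{10}=\tfrac12(f_2+\p f_1+f_1^2),\qquad A_{01}=\tfrac12(f_2-\p f_1-f_1^2),\\
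A_{11}=\tfrac13(f_3-\p^2f_1-3f_1\p f_1-f_1^3).
\end{gather*}

\subsection{A formula without labels}

There is also a generating series with a single term for each unlabelled tree. It is not needed in the later sections. Put
$$
\mathcal A(z_1,z_2)=\sum_{i,j}\frac{A_{ij}}{z_1^{i+1}z_2^{j+1}},\qquad
X^+(z)=\sum_i\frac{A_{i0}}{z^{i+1}},\qquad X^-(z)=\sum_j\frac{A_{0j}}{z^{j+1}} .
$$
The first equation in (\ref{ric}) becomes
\begin{equation}\label{gen}
(z_1-z_2-\p)\,\mathcal A(z_1,z_2)=X^-(z_2)-X^+(z_1)+X^+(z_1)X^-(z_2).
\end{equation}
So $\mathcal A$ is obtained from $X^\pm$ by expanding $(z_1-z_2-\p)^{-1}$ in powers of $z_1^{-1}$. Let $\hat X^\pm(y)$ be the images of $X^\pm$ under the Borel transform $z^{-k-1}\mapsto y^k/k!$, and let $\hat f(x,y)=\sum_{s\geq1}f_s(x)y^s/s!$.

In an unlabelled tree, give the sign $\epsilon_\nu=+1$ to left children, $\epsilon_\nu=-1$ to right children, and $\pm1$ to the root. For an inner vertex $\nu$, let $\nu^*$ be the child that has the same sign as $\nu$. Attach variables $y_\nu\geq0$ to the leaves and put $y_\nu=y_{\nu'}+y_{\nu''}$ at inner vertices.

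\begin{proposition}
We have
$$
\hat X^\pm(y)=\sum_T\int
\prod_{\nu\ {\rm inner}}\epsilon_\nu\frac{1-e^{-\epsilon_\nu a_\nu y_{\nu^*}}}{1-e^{-\epsilon_\nu a_\nu y_\nu}}
\prod_{\nu\ {\rm leaf}}\frac{\epsilon_\nu a_\nu}{1-e^{-\epsilon_\nu a_\nu y_\nu}}\,\hat f(x_\nu,y_\nu)\Bigr|_{x_\nu=x}.
$$
The sum is over planar binary trees. For a tree with $n$ leaves, the integrand is expanded in powers of the $a_\nu$ and integrated termwise over the simplex $y_1+\ldots+y_n=y$ with the measure $dy_1\cdots dy_{n-1}$.
\end{proposition}

\begin{proof}
The left hand side of (\ref{gen}) vanishes if we apply $e^{\p\,\p_{z_1}}$ or $e^{-\p\,\p_{z_2}}$ and then put $z_1=z_2$. From each of the two resulting identities subtract (\ref{gen}) taken at $z_1=z_2$. The Borel transform turns $\p_z$ into $-y$, products into convolutions, and $\mathcal A(z,z)$ into $\hat f$. We obtain
$$
(1-e^{\mp y\p})\hat X^\pm(y)=\pm\p\hat f\pm\int_{y_++y_-=y}(1-e^{\mp y_\pm\p})\bigl(\hat X^+(y_+)\hat X^-(y_-)\bigr)\,dy_+ .
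$$
We may treat the $f_s$ as differential indeterminates. Then $\p$ is injective on polynomials without constant term, and we can divide by $1-e^{\mp y\p}$. Iteration gives the assertion, because a tree with $n$ leaves contributes $O(y^{n-1})$.
\end{proof}

\section{The Cauchy problem for the $F$-function}

\subsection{The universal polynomials}

We need a construction of equations (\ref{unfolded}) that is suited to estimates. Let $\mathcal V$ be the algebra of polynomials over $\mathbb Q[\hbar]$ in the variables $v_s^{(r)}$, $s\geq1$, $r\geq0$, with $\p v_s^{(r)}=v_s^{(r+1)}$. We give $v_s^{(r)}$ {\it weight} $r+s+1$ and {\it order} $r$. The parameter $\hbar$ has weight $0$ and order $-1$. Define $P_{ij}\in\mathcal V$ by
\begin{equation}\label{P}
\sum_{i,j\geq1}P_{ij}\,z_1^{-i}z_2^{-j}=\log\Bigl(1+\sum_{i,j\geq1}v^{(0)}_{i+j-1}\,z_1^{-i}z_2^{-j}\Bigr).
\end{equation}
The polynomial $P_{ij}$ has weight $i+j$ and order $0$. As in \cite[Section 4.4]{NZ}, up to normalization, define $\mathbb Q[\hbar]$-linear operators $L_i$ on $\mathcal V$ by $L_i1=0$, $L_iv_s^{(r)}=\p^{r+1}P_{is}$ and
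\begin{equation}\label{leibniz}
L_i(w_1\cdots w_m)=\sum_{\emptyset\neq J\subset\{1,\ldots,m\}}\hbar^{|J|-1}
\sum_{\substack{i_\mu\geq1\ (\mu\in J)\\ \sum i_\mu=i}}\ \prod_{\mu\in J}L_{i_\mu}w_\mu\prod_{\mu\notin J}w_\mu
\end{equation}
for any generators $w_1,\ldots,w_m$. The operator $L_i$ raises the weight by $i$ and the order by $1$. We will not use the commutativity of these operators.

Let $F$ be a formal solution, and consider the substitution
\begin{equation}\label{subst}
v_s^{(r)}\mapsto\p^{r+1}\Delta_sF .
\end{equation}
Equation (\ref{fay}) says that it sends $P_{ij}$ to $\Delta_i\Delta_jF$. The operators $\Delta_i$ obey the rule (\ref{leibniz}), since $1+\hbar\Delta(z)$ is a shift of the times (at $\hbar=0$ this is the usual Leibniz rule). Therefore (\ref{subst}) turns $L_i$ into $\Delta_i$. The ordinary derivatives are recovered from $\hbar D(z)=\log(1+\hbar\Delta(z))$:
\begin{equation}\label{log}
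\frac{\p_k}k=\sum_{n=1}^k\frac{(-\hbar)^{n-1}}n\sum_{i_1+\ldots+i_n=k}\Delta_{i_1}\cdots\Delta_{i_n}.
\end{equation}

Expand $\p_{\lambda_1}\cdots\p_{\lambda_\ell}$ by (\ref{log}), and replace each word $\Delta_{i_1}\cdots\Delta_{i_n}$ with $n\geq2$ by $L_{i_1}\cdots L_{i_{n-2}}P_{i_{n-1}i_n}$. Omit the word of length one, which occurs only for $\ell=1$. Call the result $V_\lambda$. It has weight $N$ and order $\ell-2$. Next, put
\begin{equation}\label{uv}
u_s^{(r)}=v_s^{(r)}+Z_s^{(r)},\qquad
Z_s^{(r)}=\sum_{n=2}^s\frac{(-\hbar)^{n-1}}n\sum_{i_1+\ldots+i_n=s}L_{i'_1}\cdots L_{i'_{n-1}}v^{(r)}_{i'_n},
\end{equation}
where $i'_1\leq\ldots\leq i'_n$ is the rearrangement of $i_1,\ldots,i_n$. Placing the largest index last will matter in Lemma \ref{normVZ}.

\begin{lemma}\label{universal}
\begin{itemize}
\item[(a)] $Z_s^{(r)}$ contains only variables $v_{s'}^{(r')}$ with $s'<s$ and $r'+s'\leq r+s$. Hence $V_\lambda$ can be rewritten as a polynomial $U_\lambda$ in $\hbar$ and the $u_s^{(r)}$.
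\item[(b)] The coefficients $[\hbar^j]V_\lambda$ and $[\hbar^j]U_\lambda$ have weight $N$ and order $j+\ell-2$, where $u_s^{(r)}$ is graded as $v_s^{(r)}$. They vanish for $j>N-\ell$.
\item[(c)] For any formal solution and $\ell\geq2$, the coefficient $F_\lambda$ is the value of $U_\lambda$ at $u_s^{(r)}=\p^{r+1}f_s/s$. It is also the value of $V_\lambda$ at $v_s^{(r)}=\p^{r+1}\tilde f_s/s$. At the latter point we also have $F_{(k)}=\tilde f_k+V_{(k)}$.
\end{itemize}
\end{lemma}

\begin{proof}
The polynomial $Z_s^{(r)}$ has weight $r+s+1$ and order $r$, and is divisible by $\hbar$. So each of its monomials $\hbar^j\prod v^{(r_\mu)}_{s_\mu}$ has $\sum r_\mu\geq r+1$, and hence $\sum(s_\mu+1)\leq s$. Thus the change of variables (\ref{uv}) is triangular and preserves both gradings. This gives (a) and the first part of (b). The second part holds because a monomial of weight $N$ in the generators has order at most $N-2$.

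Since the $\Delta_i$ commute, (\ref{subst}) sends $u_s^{(r)}$ to $\p^{r+1}\p_sF/s$. It sends $V_\lambda$ to $\p_{\lambda_1}\cdots\p_{\lambda_\ell}F$ for $\ell\geq2$, and $V_{(k)}$ to $(\p_k-k\Delta_k)F$. Putting $\bt=0$ gives (c).
\end{proof}

The proof shows that $U_\lambda$ is the right hand side of (\ref{unfolded}).

\subsection{Construction of the solution}

Given $\lambda$ and a non-empty set $I\subset\{1,\ldots,\ell\}$, define the integers
\begin{equation}\label{chi}
\chi_I(i,j)=\delta_{i+j+1,\,\lambda_I}\sum_{J\subset I,\ \lambda_J\leq j}(-1)^{|J|}.
\end{equation}
Expansion in powers of $q/p$ shows that
\begin{equation}\label{chigen}
\sum_{i,j\geq0}\chi_I(i,j)\,p^iq^j=\frac{\prod_{a\in I}(p^{\lambda_a}-q^{\lambda_a})}{p-q}\,.
\end{equation}
A {\it forest} is a non-empty sequence $\Gamma=(T_1,\ldots,T_d)$ of labelled trees. Let $(i_c,j_c)$ be the type of $T_c$, and set $i_{d+1}=i_1$. Put $f_\Gamma=\prod_cf_{T_c}$, $e(\Gamma)=\sum_ce(T_c)$, $n(\Gamma)=\sum_cn(T_c)$ and
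\begin{equation}\label{Wforest}
W_\lambda(\Gamma)=\frac{(-1)^{d-1}}d\sum_{I_1\sqcup\ldots\sqcup I_d=\{1,\ldots,\ell\}}\ \prod_{c=1}^d\chi_{I_c}(i_{c+1},j_c)\,W(T_c).
\end{equation}
The sum is over ordered partitions into non-empty sets. The weight vanishes unless $\sum_c(i_c+j_c+1)=N$, so only finitely many forests contribute for each $\lambda$.

\begin{theorem}\label{main}
For any $\hbar$ and any $f_0,f_1,f_2,\ldots\in\mathcal K$, the unique formal solution of the $\hbar$-KP hierarchy with these Cauchy data has the coefficients
\begin{equation}\label{mainformula}
F_\lambda=\sum_\Gamma\hbar^{\,e(\Gamma)-n(\Gamma)+2-\ell}\;W_\lambda(\Gamma)\,f_\Gamma,\qquad\lambda\neq\emptyset .
\end{equation}
The right hand side is an even polynomial in $\hbar$, and at $\hbar=0$ it is understood as the value of this polynomial. For $\hbar\neq0$ the solution can be written as
\begin{equation}\label{det}
F=f_0+\hbar^2\log\det\bigl(1+A^\hbar G(\bt/\hbar)\bigr),\qquad
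A^\hbar_{ij}=\sum_{T\ \text{\rm of type}\ (i,j)}\hbar^{e(T)-n(T)}W(T)f_T .
\end{equation}
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma \ref{universal}(c). Let $\hbar\neq0$. By Theorem \ref{trees}, $A^\hbar$ solves (\ref{ric}) for the derivation $\hbar\p$ and the data $f_s/\hbar$. Proposition \ref{riccati} and the rescaling $\bt\to\bt/\hbar$ show that (\ref{det}) satisfies (\ref{fay}) and has the required data.

By (\ref{G}) and (\ref{chigen}), the derivative $\bigl(\prod_{a\in I}\p_{\lambda_a}\bigr)G_{ji}(\bt/\hbar)$ equals $\hbar^{-|I|}\chi_I(i,j)$ at $\bt=0$. Also $G(0)=0$. Now differentiate the traces
$$
\tr(A^\hbar G)^d=\sum_{i_c,j_c}\ \prod_{c=1}^dA^\hbar_{i_cj_c}G_{j_ci_{c+1}}
$$
in (\ref{tauA}) by the Leibniz rule. This gives (\ref{mainformula}).

For $\ell=1$ the Laurent polynomial (\ref{mainformula}) equals $f_{\lambda_1}$. For $\ell\geq2$ it agrees with the value of $U_\lambda$ at every $\hbar\neq0$, so it has no negative powers of $\hbar$. Each coefficient of (\ref{fay}) is then a polynomial identity in $\hbar$. It holds for $\hbar\neq0$, and hence for $\hbar=0$.

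Finally, $-(A^\hbar)^{\rm T}$ solves (\ref{ric}) for the derivation $-\hbar\p$ and the data $-f_s/\hbar$. Hence it equals $A^{-\hbar}$. Since $G(-\bt)=-G(\bt)^{\rm T}$, the determinant in (\ref{det}) is even in $\hbar$.
\end{proof}

The derivatives of the data at a point can take arbitrary values. So we may compare coefficients in (\ref{unfolded}) and (\ref{mainformula}), using (\ref{fT}).

\begin{corollary}\label{corR}
Normalize the numbers $R$ in (\ref{unfolded}) to be symmetric in the columns. Then
$$
R^n_{\lambda_1\ldots\lambda_\ell}\begin{pmatrix}s_1&\ldots&s_n\\ r_1&\ldots&r_n\end{pmatrix}
=\frac1{n!}\,[a_1^{r_1}\cdots a_n^{r_n}]\sum_\Gamma W_\lambda(\Gamma)\prod_{\nu\in\Gamma}a_\nu^{e_\nu}.
$$
The sum is over forests with $n$ leaves, together with all numberings of the leaves by $1,\ldots,n$ such that leaf $\mu$ carries the integer $s_\mu$. Here $a_\nu$ is the sum of the variables $a_\mu$ over the leaves of the subtree with root $\nu$.
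\end{corollary}

For example, for $\lambda=[2,2]$ and $\hbar=1$ the forests with one and two trees give
$$
F_\lambda=A_{30}+A_{21}-A_{12}-A_{03}-A_{10}^2-A_{01}^2-2A_{00}A_{11}
=\tfrac43\p f_3-2(\p f_1)^2-\tfrac13\p^3f_1,
$$
which is (\ref{kp}).

\begin{remark}
Formula (\ref{mainformula}) has cancellations. Single forests may contain negative powers of $\hbar$ and undifferentiated functions $f_s$. For this reason we derive the upper bounds below from Lemma \ref{universal}, and use the forests for the lower bounds.
\end{remark}

\section{Growth of the formal solution}

\subsection{Norms of the operators $L_i$}

In this subsection $\hbar$ is a complex number. For $\alpha\in\mathbb Z_{\geq0}^3\setminus\{0\}$ let $|\alpha|$ be the sum of its components, and put $K=32\sum_\alpha|\alpha|^{-4}<\infty$. If $\alpha'+\alpha''=\alpha$, then one of $|\alpha'|,|\alpha''|$ is at least $|\alpha|/2$. Hence
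\begin{equation}\label{conv}
\sum_{\alpha'+\alpha''=\alpha}|\alpha'|^{-4}|\alpha''|^{-4}\leq K|\alpha|^{-4}.
\end{equation}
As in the classical method of majorants, put
$$
\|v_s^{(r)}\|=\omega(r,s)=\frac{\varepsilon\,r!}{(r+s+1)^4},\qquad\varepsilon=\frac1{2K}.
$$
The norm of a polynomial is obtained by replacing its coefficients by their absolute values and each $v_s^{(r)}$ by $\omega(r,s)$. This norm is submultiplicative. It bounds the absolute value of the polynomial at every point with $|v_s^{(r)}|\leq\omega(r,s)$.

\begin{lemma}\label{normL}
We have $\|P_{ij}\|\leq1$. If $Q$ has weight at most $N$, then for all $i\geq1$
\begin{equation}\label{Lbound}
\|L_iQ\|\leq2N\,(1+2N|\hbar|)^{i-1}\|Q\| .
\end{equation}
\end{lemma}

\begin{proof}
Apply the homomorphism $e^{\xi\p}$, with a formal variable $\xi$, to (\ref{P}):
$$
\sum_{r,i,j}\frac{\p^rP_{ij}}{r!}\,\xi^rz_1^{-i}z_2^{-j}=\log(1+Y),\qquad
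Y=\sum_{r,i,j}\frac{v^{(r)}_{i+j-1}}{r!}\,\xi^rz_1^{-i}z_2^{-j}.
$$
The coefficient of $Y$ with index $\alpha=(r,i,j)$ has norm $\varepsilon|\alpha|^{-4}$. By (\ref{conv}), the same coefficient of $Y^n$ has norm at most $\varepsilon^nK^{n-1}|\alpha|^{-4}$. Summing over $n$, we get
$$
\|\p^rP_{ij}\|\leq\frac{2\varepsilon\,r!}{(r+i+j)^4}.
$$
In particular $\|P_{ij}\|\leq1$, and
$$
\|L_iv_s^{(r)}\|\leq\frac{2\varepsilon\,(r+1)!}{(r+1+i+s)^4}\leq2(r+1)\,\omega(r,s)
$$
uniformly in $i$. It is enough to prove (\ref{Lbound}) for a monomial $Q=\prod_\mu v_{s_\mu}^{(r_\mu)}$. Since $\sum_\mu2(r_\mu+1)\leq2N$, the terms of (\ref{leibniz}) with $|J|=n$ have total norm at most $|\hbar|^{n-1}\binom{i-1}{n-1}(2N)^n\|Q\|$. The sum over $n$ gives (\ref{Lbound}).
\end{proof}

\begin{lemma}\label{normVZ}
\begin{itemize}
\item[(a)] If $|\lambda|=N$ and $|\hbar|\leq1/N$, then $\|V_\lambda\|\leq20^NN^\ell$.
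\item[(b)] If $r+s+1\leq N$ and $|\hbar|\leq1/(40N^2)$, then $\|Z_s^{(r)}\|\leq\frac12\,\omega(r,s)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\theta=2N|\hbar|$. By Lemma \ref{normL}, the polynomial that replaces a word $\Delta_{i_1}\cdots\Delta_{i_n}$ in $V_\lambda$ has norm at most $\prod_\mu2N(1+\theta)^{i_\mu-1}$. Hence
$$
\|V_\lambda\|\leq\prod_{a=1}^\ell\lambda_a\sum_{n=1}^{\lambda_a}\binom{\lambda_a-1}{n-1}|\hbar|^{n-1}(2N)^n(1+\theta)^{\lambda_a-n}
=\rho(\lambda)(2N)^\ell(1+2\theta)^{N-\ell}.
$$
Since $\theta\leq2$, this proves (a).

In (\ref{uv}) we have $i'_n\geq s/n$, so $\omega(r,i'_n)\leq n^4\omega(r,s)$. The inner sum has $\binom{s-1}{n-1}\leq N^{n-1}/(n-1)!$ terms. In each of them the operators multiply the norm by at most $(2N)^{n-1}(1+\theta)^N$. With $\eta=N\theta\leq1/20$ we obtain
$$
\frac{\|Z_s^{(r)}\|}{\omega(r,s)}\leq e^\eta\sum_{n\geq2}\frac{n^3\eta^{n-1}}{(n-1)!}<1.06\cdot0.44<\frac12 .
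$$
This proves (b).
\end{proof}

\subsection{Upper bounds and convergence}

From now on the data do not depend on $\hbar$. We write $F=\sum_j\hbar^jF^{(j)}$ and $F_\lambda=\sum_j\hbar^jF_\lambda^{(j)}$. For Cauchy-like data, $F$ is the solution given by \cite[Theorem 4.3]{NZ}.

\begin{theorem}\label{upper}
For each $\kappa\geq1$ there is a constant $C\geq1$ with the following property. Suppose that $\varphi_1,\varphi_2,\ldots\in\mathcal K$ satisfy, at a point $x_0$ and for some $M>0$,
\begin{equation}\label{gevrey}
|\p^{r+1}\varphi_s(x_0)|\leq M^{r+s+1}\,r!^\kappa,\qquad r\geq0,\ s\geq1 .
\end{equation}
Let $\lambda\neq\emptyset$ and $j+\ell\geq2$.
\begin{itemize}
\item[(a)] For the solution with Cauchy data $f_s=\varphi_s$,
$$|F_\lambda^{(j)}(x_0)|\leq(CM)^N\,j!\,(j+\ell)!^\kappa .$$
\item[(b)] For the solution with Cauchy-like data $\tilde f_s=\varphi_s$,
$$|F_\lambda^{(j)}(x_0)|\leq(CM)^N\,(j+\ell)!^\kappa .$$
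\end{itemize}
\end{theorem}

\begin{proof}
We may assume $j+\ell\leq N$, and $\ell\geq2$ in case (a), since otherwise $F_\lambda^{(j)}=0$. Choose $C_0\geq1$ such that $C_0^{-n}\leq\varepsilon/(2n^4)$ for all $n\geq2$. For $r+s+1\leq N$ put
$$
c_s^{(r)}=\frac{\p^{r+1}\varphi_s(x_0)}{s\,(C_0M)^{r+s+1}N^{(\kappa-1)r}} .
$$
Since $r!\leq N^r$, we have $|c_s^{(r)}|\leq\frac12\omega(r,s)$. By Lemma \ref{universal}(b),(c), in case (a)
\begin{equation}\label{scale}
F_\lambda^{(j)}(x_0)=(C_0M)^NN^{(\kappa-1)(j+\ell-2)}\,[\hbar^j]\,U_\lambda(c).
\end{equation}
In case (b) the same holds with $V_\lambda(c)$.

In case (a) let $|\hbar|=1/(40N^2)$. Solve the triangular system $v_s^{(r)}=c_s^{(r)}-Z_s^{(r)}(v)$, $r+s+1\leq N$. Induction on $s$, using Lemmas \ref{universal}(a) and \ref{normVZ}(b), gives $|v_s^{(r)}|\leq\omega(r,s)$. Therefore $|U_\lambda(c)|=|V_\lambda(v)|\leq20^NN^\ell$ on this circle. Cauchy's inequality in $\hbar$ yields
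$$
|[\hbar^j]U_\lambda(c)|\leq20^NN^\ell(40N^2)^j\leq800^NN^{2j+\ell}.
$$
By (\ref{scale}), $|F_\lambda^{(j)}(x_0)|\leq(800\,C_0M)^NN^jN^{\kappa(j+\ell)}$.

In case (b) apply Lemma \ref{normVZ}(a) on the circle $|\hbar|=1/N$. It gives $|[\hbar^j]V_\lambda(c)|\leq20^NN^{j+\ell}$, and so $|F_\lambda^{(j)}(x_0)|\leq(20\,C_0M)^NN^{\kappa(j+\ell)}$.

Since $N^n\leq e^Nn!$ for all $n$, both assertions hold with $C=800\,e^{1+\kappa}C_0$.
\end{proof}

\begin{corollary}\label{converge}
Let the Cauchy data be holomorphic in a domain $\Omega\subset\mathbb C$, with $|f_s|\leq M_0^s$ for $s\geq1$. For every relatively compact $\Omega'\subset\Omega$ there is $\delta>0$ such that all the series $F^{(j)}(x;\bt)$ converge absolutely and uniformly on the set
$$
x\in\Omega',\qquad|t_k|\leq\delta^k\quad(k=1,2,\ldots).
$$
On this set $|F^{(j)}|\leq j!^2$ for $j\geq1$. If the same assumptions are made on the Cauchy-like data, the assertion holds with the bound $j!$.
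\end{corollary}

\begin{proof}
By Cauchy's inequalities, (\ref{gevrey}) holds on $\Omega'$ with $\kappa=1$ and some $M\geq M_0$. Take $\delta=1/(8CM)$. The part $\sum_sf_st_s$ of $F^{(0)}$ converges. For the other terms we use $(j+\ell)!\leq2^Nj!\,\ell!$, which holds as $j+\ell\leq N$. We also use that $\sum_{|\lambda|=N}\ell!/\sigma(\lambda)=2^{N-1}$ is the number of compositions of $N$. By Theorem \ref{upper}(a), the absolute values of these terms add up to at most
$$
j!^2\sum_{N\geq2}(2CM\delta)^N2^{N-1}\leq j!^2 .
$$
For Cauchy-like data use Theorem \ref{upper}(b) in the same way.
\end{proof}

A geometric bound on the data in $\Omega'$ is also necessary for such convergence, since $f_st_s$ is a term of $F^{(0)}$.

\begin{corollary}\label{gev}
Fix $\hbar$ and $k\geq2$, and let the Cauchy data satisfy (\ref{gevrey}). There is $C_1$ such that
$$
|F_\lambda(x_0)|\leq C_1^\ell\,\ell!^{\,k-1+k\kappa}
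$$
for all non-empty $\lambda$ with $\lambda_1\leq k$. For Cauchy-like data satisfying (\ref{gevrey}), the same holds with the exponent $k\kappa$.
\end{corollary}

\begin{proof}
Sum the bounds of Theorem \ref{upper} over $j\leq N-\ell$. This gives $C_2^N(N-\ell)!\,N!^\kappa$ in the first case and $C_2^NN!^\kappa$ in the second, with some constant $C_2$. Then use $N\leq k\ell$ and $(n\ell)!\leq n^{n\ell}\ell!^n$.
\end{proof}

\subsection{Optimality of the bounds}

We call a diagram {\it paired} if $\ell\geq2$ and every part greater than $1$ has even multiplicity. Let $b_\lambda$ be the coefficient of $\hbar^{N-\ell}\p^{N-1}f_1$ in $F_\lambda$.

\begin{lemma}\label{linear}
If $\lambda$ is paired, then $|b_\lambda|\geq e^{-4\pi N}(N-\ell)!$.
\end{lemma}

\begin{proof}
Only forests with a single vertex contribute to $b_\lambda$. So $b_\lambda=\sum_{i,j}\chi_{\{1,\ldots,\ell\}}(i,j)\beta^1_{ij}$. By (\ref{beta}), $\beta_{ij}^1$ is the image of $(y+1)^iy^j$ under the linear map $y^n\mapsto B_n$. Formulas (\ref{chigen}) and (\ref{sech}) now give
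$$
b_\lambda={\rm i}^{N-\ell}\,\frac\pi2\int_{-\infty}^\infty\prod_{a=1}^\ell S_{\lambda_a}(y)\,\frac{dy}{\cosh^2\pi y},\qquad
S_k(y)=2\,{\rm Im}\,\Bigl(y+\frac{\rm i}2\Bigr)^k .
$$
The integrand is non-negative, because $S_1=1$ and $\lambda$ is paired. Let $y\geq k$ and $\vartheta=\arg(y+{\rm i}/2)$. Then $k\vartheta\leq1/2$, so $\sin k\vartheta\geq\sin\vartheta$ and $S_k(y)\geq y^{k-1}$. Integration over $[N,N+1]$ gives $|b_\lambda|\geq N^{N-\ell}e^{-2\pi(N+1)}$.
\end{proof}

It remains to show that the non-linear terms do not cancel this growth. We vary the data along a complex line. A similar device is used to prove generic divergence of normal forms \cite{PM}.

\begin{lemma}\label{generic}
Let $Q_n(\zeta)$, $n\geq1$, be polynomials of degrees at most $N_n$, with $Q_n'(0)\neq0$. For almost every $\zeta$ on the unit circle there is $c>0$ such that $|Q_n(\zeta)|\geq c^{N_n}|Q_n'(0)|$ for infinitely many $n$.
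\end{lemma}

\begin{proof}
Let $\mu_n\geq|Q_n'(0)|$ be the maximum of $|Q_n|$ on the circle. For any $\alpha\in\mathbb C$ we have $|\zeta-\alpha|\leq2\max(1,|\alpha|)$ on the circle, while the mean of $\log|\zeta-\alpha|$ is $\log\max(1,|\alpha|)$. Factoring $Q_n$, we see that the non-negative function $h_n(\zeta)=N_n^{-1}\log(\mu_n/|Q_n(\zeta)|)$ has mean at most $\log2$. By Fatou's lemma, $\liminf h_n$ is finite almost everywhere.
\end{proof}

\begin{theorem}\label{lower}
Let $\kappa\geq0$, and let $\varphi\in\mathcal K$ satisfy $|\p^{r+1}\varphi(x_0)|=r!^\kappa$ for all $r\geq0$. Fix $\hbar\neq0$ and an infinite set $\mathcal S$ of paired diagrams. Consider the solution with Cauchy data $f_1=\zeta\varphi$ and $f_s=0$ for $s\neq1$. For almost every $\zeta$ on the unit circle there is $c>0$ such that each of the inequalities
$$
|F_\lambda^{(N-\ell)}(x_0)|\geq c^N(N-\ell)!\,N!^\kappa,\qquad
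|F_\lambda(x_0)|\geq c^N(N-\ell)!\,N!^\kappa
$$
holds for infinitely many $\lambda\in\mathcal S$. If the same functions are taken as Cauchy-like data, the assertion holds without the factor $(N-\ell)!$.
\end{theorem}

\begin{proof}
Both $F_\lambda^{(N-\ell)}(x_0)$ and $F_\lambda(x_0)$ are polynomials in $\zeta$ of degree at most $N$. The coefficient of $\zeta$ in the first is $b_\lambda\p^{N-1}\varphi(x_0)$. In the second it has the extra factor $\hbar^{N-\ell}$. Since $(N-2)!\geq4^{-N}N!$, the assertion follows from Lemmas \ref{linear} and \ref{generic}.

For Cauchy-like data we need the linear part of $V_\lambda$. The operators $L_i$ preserve the span of the non-linear monomials. Modulo this span, $P_{ij}=v^{(0)}_{i+j-1}$ and $L_iv_s^{(r)}=v_{i+s-1}^{(r+1)}$. So only the word $\Delta_1^N$ gives a linear term with lower index $1$. By (\ref{log}), this term is $(-\hbar)^{N-\ell}v_1^{(N-2)}$. The same argument applies with $b_\lambda$ replaced by $\pm1$.
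\end{proof}

\begin{corollary}
The exponents $k-1+k\kappa$ and $k\kappa$ in Corollary \ref{gev} cannot be lowered for any $\hbar\neq0$. The bounds $j!^2$ and $j!$ in Corollary \ref{converge} cannot be replaced by $C^jj!^\alpha$ with $\alpha<2$ and $\alpha<1$ respectively, however small $\delta$ is.
\end{corollary}

\begin{proof}
The data of Theorem \ref{lower} satisfy (\ref{gevrey}) with $M=1$. For the first assertion take $\mathcal S=\{(k^\ell):\ell\text{ even}\}$. For the second take the same set with $k=2$, and let $\varphi=-\log(1-x)$, $x_0=0$, $\kappa=1$. For infinitely many $j$, the coefficient of $t_2^j$ in $F^{(j)}(0;\bt)$ has absolute value at least $c^{2j}(2j)!$ for Cauchy data, and at least $c^{2j}(2j)!/j!$ for Cauchy-like data. Now apply Cauchy's inequality in $t_2$.
\end{proof}

\begin{remark}
At fixed $\hbar\neq0$, even entire data need not give a convergent solution. Take $\varphi=e^x$, $x_0=0$, $\kappa=0$ and $\mathcal S=\{(3^\ell):\ell\text{ even}\}$ in Theorem \ref{lower}. For almost every $\zeta$ on the unit circle, the solution whose only non-zero Cauchy datum is $f_1=\zeta e^x$ has zero radius of convergence in $t_3$ at $x=0$.
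\end{remark}

\section*{Appendix A: Proof of identity (\ref{xt})}
\addcontentsline{toc}{section}{Appendix A: Proof of identity (\ref{xt})}

Let $\Lambda_{ij}=\delta_{i+1,j}$ and $E_{ij}=\delta_{i0}\delta_{j0}$. If $H$ denotes the series (\ref{G}), then $\p_1H=1+(p-q)H$. This relation and the first equation in (\ref{ric}) have the matrix form
$$
\p_1G=E+G\Lambda-\Lambda^{\rm T}G,\qquad \p A=\Lambda A-A\Lambda^{\rm T}-AEA .
$$
Put $Q=(1+AG)^{-1}=\sum_{n\geq0}(-AG)^n$. Up to any given weight in $\bt$, the matrices $G$ and $E$ have finitely many non-zero entries. So all the traces below are defined and are cyclically invariant. We have
\begin{align*}
\p_1\log\tau_A&=\tr(QAE)+\tr(QAG\Lambda)-\tr(QA\Lambda^{\rm T}G),\\
\p\log\tau_A&=\tr(Q\Lambda AG)-\tr(QA\Lambda^{\rm T}G)-\tr(QAEAG).
\end{align*}
Since $Q$ commutes with $AG$, we have $\tr(Q\Lambda AG)=\tr(QAG\Lambda)$. Therefore
$$
(\p_1-\p)\log\tau_A=\tr\bigl((1+AG)QAE\bigr)=\tr(AE)=A_{00}.
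$$

\end{document}
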